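\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rDisc}{rDisc}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Gur}{G_{\varnothing}}

\title{Open subgroups of Galois groups of unramified extensions of global fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shusterman and Zimmerman asked whether the maximal unramified pro-odd extension of a real quadratic field always has a virtually pronilpotent Galois group, and asked a similar question for other Galois groups $\Gamma$. We show that the function field analogue fails over every finite field, by an arbitrarily wide margin. Suppose $\Gamma\ne1$ occurs over $\F_q(t)$ with $\infty$ split completely. Then every function field over $\F_q$ has $\Gamma$-extensions $K$, split completely at a given finite set $T$, for which all powers of a prescribed finite solvable group of order prime to $q|\Gamma|$ are quotients of open subgroups of the prime-to-$|\Gamma|$ part of $\Gur^T(K)$. Class groups also grow linearly, with arbitrarily large slope, in an infinite class field tower of $K$. We give number field counterexamples over a sextic base field with no unramified extensions. The question over $\Q$ remains open.
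\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Since the work of Golod and Shafarevich it has been known that a global field can have an infinite unramified extension. The standard examples start from a Galois extension $K/Q$ with group $\Gamma$ in which many places ramify. Genus theory then makes the class group of $K$ large at a prime dividing $|\Gamma|$. At the other primes, the ramification of $K/Q$ creates no ideal classes, and much less is known about how large the unramified extensions of $K$ can be.

These other primes are the subject of the nonabelian Cohen--Lenstra--Martinet heuristics. Let $T$ be a finite nonempty set of places of $Q$ containing the archimedean ones. Write $\Gur^T(K)$ for the Galois group over $K$ of the compositum of all unramified extensions in which the places above $T$ split completely. Let $\Delta=|\Cl_T(Q)||\mu(K)||\Gamma|$, multiplied by the characteristic if $Q$ is a function field. Extending work of Liu, Wood and Zureick-Brown \cite{LWZB} and of Liu \cite{Liu}, Willyard \cite{Wil} found presentations for canonical quotients of the prime-to-$\Delta$ completion $\Gur^T(K)_{\Delta'}$ and used them to predict its distribution. Sawin and Wood \cite{SW} gave a model that includes the effect of roots of unity. Its moments are correct over $\F_q(t)$, for extensions split at $\infty$, once $q$ is large in terms of the moment considered \cite{LL,SW}.

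A moment only sees a finite quotient, so it is natural to ask next about the infinite group. Pagano and Shusterman \cite{PS} proved that the random groups are almost surely finitely generated. Shusterman and Zimmerman \cite[Theorem 1.3]{SZ} proved that their open subgroups almost surely have finite abelianization, under the following condition on the decomposition groups $\Gamma_v$:
\begin{equation}\label{eq:fixed}
\sum_{v\in T}\dim V^{\Gamma_v}>0\quad\text{for every nontrivial irreducible complex representation $V$ of $\Gamma$.}
\end{equation}
They then asked whether, under the same condition, the group is virtually pronilpotent, that is, has an open pronilpotent subgroup. They asked this for almost every random group \cite[Question 1.5]{SZ}, for every real quadratic field \cite[Question 1.6]{SZ}, and for the prime-to-$|\Gamma|$ group of every $\Gamma$-extension of $\Q$ satisfying \eqref{eq:fixed} \cite[Question 6.4]{SZ}. A positive answer would imply that, for distinct primes $r,\ell\nmid|\Gamma|$, the $\ell$-rank of the class group stays bounded in the $r$-class field tower of $K$.

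In the first part of this paper we show that the function field version of the last two questions has a negative answer over every finite field. We work with extensions split completely at $T$, for which the sum in \eqref{eq:fixed} is as large as possible. Below, $d_\ell$ denotes the $\ell$-rank, and $\rDisc K/Q$ is the product of the norms of the ramified places.

\begin{theorem}\label{thm:main}
Let $\Gamma\neq1$ be the Galois group of a finite extension of $\F_q(t)$ in which $\infty$ splits completely. Let $Q$ be a global function field with constant field $\F_q$, and let $T$ be a finite nonempty set of places of $Q$. Let $\Sigma$ be a finite set of at least two primes not dividing $q$. Fix $r\in\Sigma$, a number $c>0$, and a finite solvable $\Sigma$-group $B$.

Then there are infinitely many $\Gamma$-extensions $K/Q$, with constant field $\F_q$ and split completely at $T$, that have both of the following properties.
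\begin{enumerate}
\item There is an infinite unramified pro-$r$ extension $M/K$, split completely above $T$, such that
\[
d_\ell\Cl_T(L)\ \ge\ c\,[L:K]
\]
for every finite subextension $L/K$ of $M$ and every $\ell\in\Sigma$.
\item For every $j\ge1$, the group $B^j$ is a quotient of an open subgroup of the maximal pro-$\Sigma$ quotient of $\Gur^T(K)$.
\end{enumerate}
For some $\delta>0$ and all large $X$, at least $X^\delta$ of these extensions have $\rDisc K/Q\le X$.
\end{theorem}

There is no largeness assumption on $q$. The hypothesis on $\Gamma$ says only that the family of totally split $\Gamma$-extensions of $\F_q(t)$ is nonempty. It holds for every nontrivial abelian group and every $q$, by taking subfields of real cyclotomic function fields. The point of the theorem is that $\Sigma$ may avoid all the primes dividing $\Delta$.

\begin{corollary}\label{cor:fitting}
Let $\Gamma$, $Q$ and $T$ be as in Theorem \ref{thm:main}, and let $h\ge1$. There are infinitely many $\Gamma$-extensions $K/Q$, split completely at $T$, such that no open subgroup of $\Gur^T(K)_{\Delta'}$ has Fitting length at most $h$.

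In particular, for every $q$ there are infinitely many real quadratic extensions $K/\F_q(t)$ for which the pro-odd completion of $\Gur^{\{\infty\}}(K)$ is not virtually pronilpotent.
\end{corollary}

The fields are explicit. In characteristic greater than $7$, for instance, the last assertion holds for
\begin{equation}\label{eq:example}
K=\F_q\Big(t,\sqrt{f(t)^2-1}\Big),\qquad f=\text{the seventh iterate of }t^{90}+t^{-15}.
\end{equation}

In the second part we turn to number fields. The heuristics of \cite{Wil} and \cite{SW} allow base fields other than $\Q$, and \eqref{eq:fixed} is automatic over a totally complex base. In this setting too the answer is negative.

\begin{theorem}\label{thm:nf}
The field $Q=\Q(\sqrt{-3},\,\zeta_7+\zeta_7^{-1})$ has no nontrivial unramified extension. It has infinitely many quadratic extensions $K$ for which the pro-odd completion of $\Gur(K)$ is not virtually pronilpotent.
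\end{theorem}

The proof uses the prime $3$, which divides $|\mu(Q)|$. Remark \ref{rmk:eleven} gives an example that uses only primes not dividing $\Delta$.

Both theorems come from one observation. Although $K/Q$ has no ramification of index divisible by $\ell$, the base $Q$ may have such ramification over a subfield. Genus theory can then create ideal classes in extensions of $Q$ while creating none in $Q$ itself. Since $\F_q(t)$ contains copies of itself, in the function field case this can be repeated indefinitely without changing the base.

The ingredients have a long history. Our rank estimates are forms of the genus theory inequalities of Brumer \cite{Bru} and Roquette and Zassenhaus \cite{RZ}. The idea of forcing growth in a tower by ramifying at places that split in it is due to Iwasawa \cite{Iwa}; for growth in class field towers, see Hajir \cite{Haj}. Pullbacks along $t\mapsto t^m$ were used to produce large ranks by Ulmer \cite{Ulm}. Quadratic function fields of large $\ell$-rank for odd $\ell$ were constructed by Setayesh and Tsimerman \cite{ST}. What we add is a single substitution that raises the rank for all the fields of an infinite tower at once, by an amount proportional to the degree and with control of the Galois action.

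Our results concern special families of fields. They do not decide the distribution conjectures of \cite{Wil,SW}, nor the questions of \cite{SZ} as posed over $\Q$; see Remark \ref{rmk:Q}.

\subsection*{Outline of the paper}
Section \ref{sec:notation} fixes notation. Section \ref{sec:growth} proves the key inequality for class groups and applies it to class field towers. Section \ref{sec:open} uses the Galois action to produce arbitrary solvable groups, and proves Theorem \ref{thm:main} and Corollary \ref{cor:fitting}. Section \ref{sec:nf} proves Theorem \ref{thm:nf}.

\section{Notation}\label{sec:notation}

Quotients of profinite groups are always continuous. For a set $\Sigma$ of primes, a \emph{$\Sigma$-group} is a finite group whose order has all its prime factors in $\Sigma$. We write $G_\Sigma$ for the maximal pro-$\Sigma$ quotient of $G$. A profinite group has \emph{Fitting length at most $h$} if it has a series of closed normal subgroups of length $h$ with pronilpotent factors. We write $C_\ell$ for the cyclic group of order $\ell$, and $C_\ell\wr B=\F_\ell[B]\rtimes B$ for the regular wreath product.

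For an abelian group $C$, put $C/\ell=C\otimes\F_\ell$ and $d_\ell C=\dim_{\F_\ell}C/\ell$. Let $W$ be a finite group, whose order may be divisible by $\ell$. We denote by $[X]$ the class of a finite $\F_\ell[W]$-module in the Grothendieck group, and by $\mathbf 1$ the class of the trivial module. Inequalities between classes compare multiplicities of composition factors.

By the snake lemma, $[C/\ell]-[C[\ell]]$ is additive on finitely generated $\Z[W]$-modules. It vanishes on finite simple modules, and hence on all finite modules. Therefore
\begin{equation}\label{eq:herbrand}
[C[\ell]]=[C/\ell]\quad\text{and}\quad[\Lambda'/\ell]=[\Lambda/\ell]
\end{equation}
whenever $C$ is finite and $\Lambda'\subset\Lambda$ is an inclusion of $W$-lattices of finite index.

Let $L$ be a global field, and let $S$ be a finite set of nonarchimedean places, nonempty if $L$ is a function field. We write $\mathcal O_{L,S}$ for the ring of $S$-integers and $\Cl_S(L)$ for its class group, which is finite. A set of places of a subfield also stands for the set of places of $L$ above it. For a prime $\ell$ different from the characteristic, put
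\[
V_S(L)=\{a\in L^\times/L^{\times\ell}:\ \ell\mid w(a)\text{ for all nonarchimedean }w\notin S\}.
\]
Sending $a$ to the class of the $\ell$th root of its ideal gives an exact sequence
\begin{equation}\label{eq:kummer}
0\longrightarrow \mathcal O_{L,S}^\times/\ell\longrightarrow V_S(L)\longrightarrow \Cl_S(L)[\ell]\longrightarrow0 .
\end{equation}

Throughout, $k=\F_q$ has characteristic $p$. A finite separable extension $L/k(t)$ is called \emph{split} if $\infty$ splits completely in it. Such a field has a place of degree one, so its constant field is $k$. We write $S_\infty(L)$ for its set of places above $\infty$, and $\Cl_\infty(L)$ for the corresponding class group.

\section{Growth of $\Cl_\infty(L)$ under pullback}\label{sec:growth}

In this section we construct a rational function $\phi$ whose pullback enlarges the class groups of split extensions. Fix $\Gamma$ and $\Sigma$ as in Theorem \ref{thm:main}. Let $m$ be the product of the primes in $\Sigma$, choose a prime $b\nmid pm|\Gamma|$, and put
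\begin{equation}\label{eq:phi}
\phi(z)=z^{m(b-1)}+z^{-m}.
\end{equation}
Embed $k(t)$ in $k(z)$ by $t=\phi(z)$. For an algebraic extension $L/k(t)$, let $\phi^*L=L\otimes_{k(t)}k(z)$. After renaming $z$ as $t$, we may apply $\phi^*$ again. Everything in this section and the next follows from the next inequality.

\begin{lemma}\label{lem:key}
Let $L/k(t)$ be split, of degree $n$ prime to $b$. Then $\phi^*L$ is a split field extension of degree $n$. If $W$ is a group of automorphisms of $L/k(t)$ and $\ell\in\Sigma$, then
\begin{equation}\label{eq:key}
[\Cl_\infty(\phi^*L)/\ell]\ \ge\ [\Cl_\infty(L)/\ell]+\big[\F_\ell[S_\infty(L)]\big]-\mathbf 1
\end{equation}
as classes of $\F_\ell[W]$-modules. In particular,
\begin{equation}\label{eq:rank}
d_\ell\Cl_\infty(\phi^*L)\ \ge\ d_\ell\Cl_\infty(L)+n-1 .
\end{equation}
\end{lemma}

The map $\phi$ is the composite of a map of degree $b$ and the map $z\mapsto z^m$. We need one proposition for each.

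\begin{proposition}\label{prop:basechange}
Let $Q/k(t)$ be a separable extension of prime degree $e$ with constant field $k$, and let $T$ be a nonempty set of places of $Q$ above $\infty$. Let $L/k(t)$ be split, of degree prime to $e$. Then $LQ=L\otimes_{k(t)}Q$ is a field with constant field $k$, and $T$ splits completely in it. For each prime $\ell\ne e$, the norm induces a surjection
\[
\Cl_T(LQ)/\ell\longrightarrow\Cl_\infty(L)/\ell
\]
that is equivariant for the automorphisms of $L/k(t)$.
\end{proposition}

\begin{proof}
The degrees of $L$ and $Q$ over $k(t)$ are coprime, and they are unchanged by extending $k$. So $LQ$ is a field with constant field $k$. Complete splitting is preserved by base change. The norm takes divisors supported above $T$ to divisors supported above $\infty$, so it induces an equivariant map $\Cl_T(LQ)\to\Cl_\infty(L)$. Its image contains $e\Cl_\infty(L)$.
\end{proof}

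The second proposition will also be used for number fields.

\begin{proposition}\label{prop:absorb}
Let $L'/L$ be a finite extension of global fields of characteristic different from $\ell$. Let $S$ and $S'$ be finite sets of nonarchimedean places of $L$ and $L'$. Assume that
\begin{enumerate}
\item every place of $L'$ that lies above $S$ and is not in $S'$ has ramification index over $L$ divisible by $\ell$;
\item some nonarchimedean place $w$ of $L$, of residue characteristic different from $\ell$, is totally ramified in $L'$.
\end{enumerate}
Then inclusion induces a map $V_S(L)\to V_{S'}(L')$ whose kernel has dimension at most $1$.
\end{proposition}

\begin{proof}
The map is well defined by (1). Suppose $a\in L^\times$ is an $\ell$th power in $L'$ but not in $L$. Since $\ell$ is prime, $X^\ell-a$ is irreducible over $L$. A root of it therefore generates a subextension of $L'/L$ of degree $\ell$, which is totally ramified at $w$. If $\ell$ divided $w(a)$, this subextension would be unramified at $w$. So $a\mapsto w(a)\bmod\ell$ embeds the kernel in $\F_\ell$.
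\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:key}]
We first compute the class of $V_S(E)$, where $E$ is a function field with constant field $k$, the group $W$ acts on $E$ by $k$-automorphisms, and $S$ is a nonempty finite $W$-stable set of places. The divisor map identifies $\mathcal O_{E,S}^\times/k^\times$ with a sublattice of finite index in the lattice of degree zero divisors supported on $S$. By \eqref{eq:herbrand} and \eqref{eq:kummer},
\begin{equation}\label{eq:selmer}
[V_S(E)]=[\Cl_S(E)/\ell]+\big[\F_\ell[S]\big]+(d_\ell k^\times-1)\,\mathbf 1 .
\end{equation}

Put $u=z^m$, so that $t=u^{b-1}+u^{-1}$. The extension $k(u)/k(t)$ is separable of degree $b$, and the places $u=0$ and $u=\infty$ both lie above $t=\infty$. By Proposition \ref{prop:basechange}, $L_1=L\otimes_{k(t)}k(u)$ is a field in which both places split completely. Let $S_1$ be the set of places of $L_1$ above them. As a $W$-set, $S_1$ is the disjoint union of two copies of $S_\infty(L)$. The same proposition gives
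\begin{equation}\label{eq:first}
[\Cl_{S_1}(L_1)/\ell]\ge[\Cl_\infty(L)/\ell].
\end{equation}

The function $u$ is a uniformizer at each place of $L_1$ above $u=0$. By Eisenstein's criterion,
\[
L'=\phi^*L=L_1[z]/(z^m-u)
\]
is a field, totally ramified of degree $m$ at each of these places. The place $z=\infty$ lies above $t=\infty$, so $L'/k(z)$ is split. The $W$-set $S'=S_\infty(L')$ is one copy of $S_\infty(L)$, and it consists of all the places of $L'$ above $u=\infty$.

Since $\ell\mid m$, Proposition \ref{prop:absorb} gives a $W$-equivariant map $V_{S_1}(L_1)\to V_{S'}(L')$ with kernel of dimension at most $1$. The class of $u$ is a nonzero $W$-fixed element of this kernel. Hence
\[
[V_{S'}(L')]\ge[V_{S_1}(L_1)]-\mathbf 1 .
\]
Substituting \eqref{eq:selmer} on both sides gives
\[
[\Cl_\infty(L')/\ell]+\big[\F_\ell[S_\infty(L)]\big]\ \ge\ [\Cl_{S_1}(L_1)/\ell]+2\big[\F_\ell[S_\infty(L)]\big]-\mathbf 1 .
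\]
Together with \eqref{eq:first}, this proves \eqref{eq:key}. Taking dimensions gives \eqref{eq:rank}.
\end{proof}

Now fix a split $\Gamma$-extension $K_0/k(t)$, and define $K_{s+1}=\phi^*K_s$. Each $K_s$ is a split $\Gamma$-extension of $k(t)$. Let $\Omega_s$ be the maximal unramified pro-$\Sigma$ extension of $K_s$ that is split completely above $\infty$, and put
\[
G_s=G(\Omega_s/K_s)=\Gur^{\{\infty\}}(K_s)_\Sigma .
\]
Every finite subextension of $\Omega_s/k(t)$ is split and has degree prime to $b$, so Lemma \ref{lem:key} applies to it. Base change preserves unramified extensions. It follows that $\phi^*\Omega_s$ is a subfield of $\Omega_{s+1}$, Galois over $K_{s+1}$ with group $G_s$. In particular, $G_s$ is a quotient of $G_{s+1}$.

We use the Golod--Shafarevich criterion in the following form \cite{Sch92}. Let $L/k(t)$ be split of degree $n$, and let $r\neq p$ be prime. If
\begin{equation}\label{eq:GS}
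d_r\Cl_\infty(L)\ge2+2\sqrt{n+1},
\end{equation}
then $L$ has an infinite unramified pro-$r$ extension split completely above $\infty$.

\begin{corollary}\label{cor:tower}
Let $r\in\Sigma$, and choose an integer $s_0$ with $s_0(|\Gamma|-1)\ge2+2\sqrt{|\Gamma|+1}$. For every $s\ge s_0$ there is an infinite pro-$r$ extension $M_s/K_s$ inside $\Omega_s$ such that
\[
d_\ell\Cl_\infty(L)\ge(s-s_0)[L:K_s]
\]
for every finite subextension $L/K_s$ of $M_s$ and every $\ell\in\Sigma$.
\end{corollary}

\begin{proof}
By \eqref{eq:rank}, we have $d_r\Cl_\infty(K_{s_0})\ge s_0(|\Gamma|-1)$. So \eqref{eq:GS} provides an infinite pro-$r$ extension $M_{s_0}/K_{s_0}$ inside $\Omega_{s_0}$. Define $M_{s+1}=\phi^*M_s$.

Each finite subextension $L$ of $M_s/K_s$ arises from a subextension of $M_{s_0}/K_{s_0}$ by $s-s_0$ pullbacks. By \eqref{eq:rank}, each pullback raises the $\ell$-rank by at least $|\Gamma|[L:K_s]-1\ge[L:K_s]$.
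\end{proof}

\section{Open subgroups of $\Gur^T(K)_\Sigma$}\label{sec:open}

In this section we use the Galois action in \eqref{eq:key} to build solvable groups one layer at a time, and then pass from $k(t)$ to an arbitrary base.

Let $\mathcal V_s$ be the class of finite groups $W$ such that every power $W^j$ is a quotient of an open subgroup of $G_s$. This class is closed under subgroups, quotients and powers, and $\mathcal V_s\subset\mathcal V_{s+1}$. Put $\mathcal V=\bigcup_s\mathcal V_s$.

\begin{proposition}\label{prop:solvable}
Every finite solvable $\Sigma$-group lies in $\mathcal V$.
\end{proposition}

The following lemma adds one layer.

\begin{lemma}\label{lem:step}
Let $W\in\mathcal V_s$ and $\ell\in\Sigma$. Let $R$ be a normal subgroup of $W$ of order prime to $\ell$, and let $A$ be a simple $\F_\ell[W]$-module with $A^R=0$. Then $A\rtimes W\in\mathcal V_{s+1}$.
\end{lemma}

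\begin{proof}
Fix $j\ge1$. Choose finite extensions $K_s\subset L\subset N$ inside $\Omega_s$ such that $N/L$ is Galois with group $W^j$. Put $X=\Cl_\infty(\phi^*N)/\ell$.

By class field theory, $X$ is the Galois group of the maximal elementary abelian $\ell$-extension $N'$ of $\phi^*N$ that is unramified and split completely above $\infty$. The field $N'$ is Galois over $\phi^*L$, and conjugation induces the natural action of $W^j$ on $X$. Since $\Sigma$-groups are closed under extensions, $N'\subset\Omega_{s+1}$.

Let $A_i$ be the module $A$ with $W^j$ acting through its $i$th factor. The group $W^j$ acts freely on $S_\infty(N)$, so every simple $\F_\ell[W^j]$-module is a composition factor of $\F_\ell[S_\infty(N)]$. The module $A_i$ is nontrivial, so \eqref{eq:key} shows that it is a composition factor of $X$.

Let $e_i\in\F_\ell[W^j]$ be the average over the $i$th copy of $R$. The elements
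\[
f_i=(1-e_i)\prod_{i'\ne i}e_{i'}\qquad(1\le i\le j)
\]
are orthogonal central idempotents, and $f_i$ acts as the identity on $A_i$. So $A_i$ is a composition factor of $f_iX$. Hence $A_1\oplus\dots\oplus A_j$ is a subquotient of the direct summand $Y=\bigoplus_if_iX$ of $X$.

The group $G(N'/\phi^*L)$ has a quotient that is an extension of $W^j$ by $Y$. The normal subgroup $R^j$ has order prime to $\ell$ and fixes no nonzero vector of $Y$. Therefore
\[
H^2(W^j,Y)=H^2\big((W/R)^j,\,Y^{R^j}\big)=0,
\]
and this extension is $Y\rtimes W^j$. It has $(A_1\oplus\dots\oplus A_j)\rtimes W^j=(A\rtimes W)^j$ as a quotient of a subgroup. Thus $(A\rtimes W)^j$ is a quotient of an open subgroup of $G_{s+1}$.
\end{proof}

\begin{corollary}\label{cor:induced}
Let $W=R\rtimes B\in\mathcal V$, where $R$ is abelian, and let $\ell\in\Sigma$ be prime to $|R|$. Let $\F$ be a finite field of characteristic $\ell$, and let $\lambda\colon R\to\F^\times$ be a nontrivial character whose stabilizer in $B$ is trivial. Then $(\Ind_R^W\lambda)\rtimes W$ and $C_\ell\wr B$ both lie in $\mathcal V$.
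\end{corollary}

\begin{proof}
The restriction of $I=\Ind_R^W\lambda$ to $R$ is a sum of distinct nontrivial characters, which $B$ permutes simply transitively. So $I$ is a simple $\F[W]$-module, $I^R=0$, and $I$ is free over $\F[B]$.

Let $A$ be a simple $\F_\ell[W]$-submodule of $I$. Then $I$ is the sum of the submodules $xA$ for $x\in\F^\times$, so $I\cong A^a$ for some $a$. By Lemma \ref{lem:step}, $A\rtimes W\in\mathcal V$. The result now follows from the inclusions
\[
C_\ell\wr B\ \subset\ I\rtimes W\ \subset\ (A\rtimes W)^a .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:solvable}]
Let $\mathcal U$ be the class of finite groups $B$ that act faithfully on some nontrivial elementary abelian $\ell$-group $R$, with $\ell\in\Sigma$, in such a way that $R\rtimes B\in\mathcal V$. Then $\mathcal U\subset\mathcal V$, and $\mathcal U$ is closed under subgroups and powers. Corollary \ref{cor:tower} and class field theory show that $C_\ell\in\mathcal V_{s_0+1}$ for each $\ell\in\Sigma$. So the trivial group lies in $\mathcal U$.

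\emph{First, if $B\in\mathcal U$, then $C_\ell\wr B\in\mathcal V$ for every $\ell\in\Sigma$.} Let $R$ be as in the definition of $\mathcal U$, of exponent $\ell_0$, and suppose first that $\ell\ne\ell_0$. Choose a finite field $\F$ of characteristic $\ell$ containing the $\ell_0$th roots of unity. Let $\lambda_1,\dots,\lambda_a$ generate the group of characters $R\to\F^\times$.

Since $B$ acts faithfully on $R$, the character $(\lambda_1,\dots,\lambda_a)$ of $R^a$ has trivial stabilizer in $B$. Also $R^a\rtimes B\subset(R\rtimes B)^a$ lies in $\mathcal V$. Corollary \ref{cor:induced} therefore gives $C_\ell\wr B\in\mathcal V$. There is at least one such $\ell$, because $|\Sigma|\ge2$. Repeating the argument with $\F_\ell[B]$ in place of $R$ gives $C_{\ell_0}\wr B\in\mathcal V$ as well.

\emph{Next, if $B\in\mathcal U$, then $C_\ell\wr B\in\mathcal U$ for every $\ell\in\Sigma$.} We have just seen that $W=\F_\ell[B]\rtimes B$ lies in $\mathcal V$. Choose $\ell'\in\Sigma$ different from $\ell$. Let $\lambda$ be a nontrivial character of $\F_\ell[B]$ that factors through the coefficient of $1\in B$ and takes values in a finite field of characteristic $\ell'$. Its stabilizer in $B$ is trivial, and $\Ind\lambda$ is a faithful monomial representation of $W$. By Corollary \ref{cor:induced}, $(\Ind\lambda)\rtimes W\in\mathcal V$. So $W\in\mathcal U$.

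Finally, we show by induction on the order that every solvable $\Sigma$-group $B$ lies in $\mathcal U$. If $B\neq1$, choose a minimal normal subgroup $N\cong C_\ell^a$. The Krasner--Kaloujnine embedding theorem gives
\[
B\ \hookrightarrow\ N\wr(B/N)\ \hookrightarrow\ \big(C_\ell\wr(B/N)\big)^a .
\]
By induction $B/N\in\mathcal U$. Hence the group on the right lies in $\mathcal U$, and so does $B$.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:solvable}, we can fix an integer $s\ge s_0+c$ with $B\in\mathcal V_s$.

Suppose $\psi\in Q$ has a pole at every place of $T$ and has prime degree $e\nmid pm|\Gamma|$. View $Q$ as an extension of $k(t)$ by $t=\psi$. This extension is separable, since $e\ne p$. Proposition \ref{prop:basechange} applies to every finite subextension of $\Omega_s/k(t)$.

It follows that $K=K_sQ$ is a $\Gamma$-extension of $Q$ with constant field $k$, split completely at $T$. Moreover, $\Omega_sQ/K$ is unramified and split completely above $T$, with Galois group $G_s$. So $G_s$ is a quotient of $\Gur^T(K)_\Sigma$, and (2) holds.

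Take $M=M_sQ$. Its finite subextensions over $K$ are the fields $LQ$, where $L$ is a finite subextension of $M_s/K_s$. By Proposition \ref{prop:basechange} and Corollary \ref{cor:tower},
\[
d_\ell\Cl_T(LQ)\ \ge\ d_\ell\Cl_\infty(L)\ \ge\ c\,[LQ:K]\qquad(\ell\in\Sigma).
\]
This is (1).

It remains to produce many functions $\psi$ that give distinct fields. The extension $K_s/k(t)$ is nontrivial, has constant field $k$, and is split at $\infty$. So it ramifies at some monic irreducible polynomial $P\in k[t]$. Write $\rDisc K_s/k(t)=q^N$. Since $Q$ has a divisor of degree one, there is a finite set $T'\supset T$ of places whose degrees have greatest common divisor $1$.

Let $d$ be a large multiple of $\deg P$, and choose a prime $e$ between $3d$ and $6d$. For $d$ large, $e\nmid pm|\Gamma|$, and there is an effective divisor $D$ of degree $e$ with support exactly $T'$. Let $w$ be any place of $Q$ of degree $d$. Then $w\notin T'$, and the residue field at $w$ contains a root of $P$. The divisor
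\[
D-2w-\sum_{v\in T'}v
\]
has degree greater than twice the genus of $Q$. By Riemann--Roch, there is a function $\psi$ with polar divisor exactly $D$ and with any prescribed residue modulo $w^2$. We choose this residue so that $P(\psi)$ has a simple zero at $w$. Then $w$ is unramified over $P$, and so $w$ ramifies in the resulting extension $K/Q$.

Every place ramified in $K/Q$ lies above a place ramified in $K_s/k(t)$. Hence
\[
\rDisc K/Q\le q^{eN}\le q^{6Nd}.
\]
In particular, at most $6N$ places of degree $d$ ramify in any one of these fields. For $d$ large, $Q$ has at least $q^d/2d$ places of degree $d$. We therefore obtain at least $q^d/(12Nd)$ distinct fields with $\rDisc K/Q\le q^{6Nd}$. The last assertion of the theorem follows, for any positive $\delta<1/(6N)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fitting}]
The fields of Theorem \ref{thm:main} have constant field $k$, so for all of them $\Delta=p(q-1)|\Cl_T(Q)||\Gamma|$. Let $\Sigma$ consist of two primes not dividing $\Delta$. Let $B$ be a solvable $\Sigma$-group of Fitting length greater than $h$, for example an iterated wreath product in which the two primes alternate. Take $K$ as in the theorem. The group $G=\Gur^T(K)_\Sigma$ is a quotient of $\Gur^T(K)_{\Delta'}$, so it suffices to prove the claim for $G$.

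Suppose $G$ has an open subgroup $U$ of Fitting length at most $h$. We may assume that $U$ is normal. For each $j$, choose an open subgroup $H$ of $G$ and a surjection $H\to B^j$. The image of $H\cap U$ is a normal subgroup of $B^j$ of index at most $[G:U]$ and Fitting length at most $h$. It is therefore contained in $F_h(B^j)=F_h(B)^j$, where $F_h$ is the $h$th term of the upper Fitting series. This gives
\[
[B:F_h(B)]^j\le[G:U]\qquad\text{for all }j,
\]
which is impossible because $F_h(B)\ne B$.

For the last assertion, take $\Gamma=C_2$, $Q=k(t)$, $T=\{\infty\}$ and $h=1$.
\end{proof}

\section{Examples over number fields}\label{sec:nf}

A number field is not isomorphic to a proper subfield, so the construction of Section \ref{sec:growth} cannot be iterated over a fixed base. A single step is enough to rule out virtual pronilpotence, by the following lemma.

\begin{lemma}\label{lem:nilp}
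Let $G$ be a virtually pronilpotent profinite group whose open subgroups have finite abelianization. Let $r\ne\ell$ be primes. Then $d_\ell(H^{\mathrm{ab}})$ is bounded as $H$ ranges over the open normal subgroups of $G$ of $r$-power index.
\end{lemma}

\begin{proof}
Let $U$ be an open normal pronilpotent subgroup, with $\ell$-Sylow subgroup $U_\ell$. Each $H$ contains $U_\ell$, so $H\cap U$ is the direct product of $U_\ell$ and a group of order prime to $\ell$. Hence $d_\ell((H\cap U)^{\mathrm{ab}})=d_\ell(U^{\mathrm{ab}})$. It follows that $d_\ell(H^{\mathrm{ab}})\le d_\ell(U^{\mathrm{ab}})+\log_2[G:U]$.
\end{proof}

\begin{remark}
This lemma justifies the example \eqref{eq:example}. Take $K_0=k(t,\sqrt{t^2-1})$, $\Sigma=\{3,5\}$, $b=7$ and $s_0=6$. The field in \eqref{eq:example} is $K_7$. By Corollary \ref{cor:tower}, the $5$-rank of the class group is unbounded in its $3$-class field tower.
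\end{remark}

For number fields, we remove the contribution of the units to \eqref{eq:kummer} by working with CM fields.

\begin{proposition}\label{prop:cm}
Let $r\ne\ell$ be odd primes, and let $v\equiv1\pmod\ell$ be prime. Let $E\subset\Q(\zeta_v)$ be the subfield of degree $\ell$, let $J$ be an imaginary quadratic field, and put $Q=JE$. Let $F$ be a real quadratic field with an infinite $r$-class field tower. Suppose that every prime of $F$ above $v$ splits in $FJ$. Then $K=FQ$ is a quadratic extension of $Q$, and $\Gur(K)_{\{r,\ell\}}$ is not virtually pronilpotent.
\end{proposition}

\begin{proof}
The only quadratic subfield of $Q$ is $J$, so $[K:Q]=2$. Exhaust the maximal unramified pro-$r$ extension of $F$ by an increasing sequence of finite Galois extensions $F_j/F$. These fields are totally real.

Let $t_j$ be the number of primes of $F_j$ above $v$. We claim that $t_j\to\infty$. Otherwise a decomposition group above $v$ would be open in the Galois group of the tower. That decomposition group is procyclic, so its fixed field would be a number field with an infinite unramified abelian extension. This is impossible.

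Put $L=F_jJ$ and $L'=LE=F_jK$. Both are CM fields. A superscript minus sign will denote the $(-1)$-eigenspace of complex conjugation. Let $S$ be the set of primes of $L$ above $v$. By hypothesis, it consists of $t_j$ pairs of complex conjugate primes. The valuations map $\mathcal O_{L,S}^\times$ onto a sublattice of finite index in $\Z[S]$. So \eqref{eq:herbrand} and \eqref{eq:kummer} give
\[
\dim V_S(L)^-\ge t_j .
\]

The ramification index of $v$ in $L$ is a power of $2$, while its ramification index in $E$ is $\ell$. So $L'/L$ has degree $\ell$ and is totally ramified at every prime of $S$. The map $V_S(L)\to V_\varnothing(L')$ of Proposition \ref{prop:absorb} commutes with complex conjugation, and therefore
\[
\dim V_\varnothing(L')^-\ge t_j-1 .
\]
Complex conjugation acts trivially on $\mathcal O_{L'}^\times/\mu(L')$, so $\dim(\mathcal O_{L'}^\times/\ell)^-\le1$. Applying \eqref{eq:kummer} to $L'$, we obtain
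\[
d_\ell\Cl(F_jK)\ge t_j-2 .
\]

Each $F_jK/K$ is an unramified Galois $r$-extension. It corresponds to an open normal subgroup $H_j$ of $G=\Gur(K)_{\{r,\ell\}}$ of $r$-power index. By class field theory, $d_\ell(H_j^{\mathrm{ab}})=d_\ell\Cl(F_jK)$, which is unbounded, and every open subgroup of $G$ has finite abelianization. Lemma \ref{lem:nilp} shows that $G$ is not virtually pronilpotent.
\end{proof}

To apply the proposition we use two published results. Schoof \cite{Sch86} proved that, for an odd prime $r$, a quadratic field whose class group has $r$-rank at least $3$ has an infinite $r$-class field tower. Mestre \cite{Mes} proved that infinitely many real quadratic fields have class group of $5$-rank at least $3$.

\begin{proof}[Proof of Theorem \ref{thm:nf}]
The field $Q$ is totally complex of degree $6$, with root discriminant $3^{1/2}7^{2/3}<6.4$. A nontrivial finite unramified extension of $Q$ would have the same root discriminant and degree at least $12$. But the unconditional discriminant bounds \cite{Odl} show that a totally complex field of degree at least $12$ has root discriminant greater than $7$. So no such extension exists.

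Now apply Proposition \ref{prop:cm} with $r=5$, $\ell=3$, $v=7$ and $J=\Q(\sqrt{-3})$. Since $7$ splits in $J$, the splitting hypothesis holds for every $F$. By the results of Mestre and Schoof, infinitely many real quadratic fields $F$ have an infinite $5$-class field tower. They give infinitely many fields $K=FQ$. For each of them, the pro-odd completion of $\Gur(K)$ has the quotient $\Gur(K)_{\{3,5\}}$, which is not virtually pronilpotent.
\end{proof}

\begin{remark}\label{rmk:eleven}
Roots of unity are not the cause of this behavior. The class group of $F=\Q(\sqrt{39345017})$ has $3$-rank $3$ (see \cite{Bel}), so $F$ has an infinite $3$-class field tower. Since $39345017\equiv8\pmod{11}$, the prime $11$ is inert in $F$, and the prime above it splits in $F(i)$. So Proposition \ref{prop:cm} applies with
\[
r=3,\qquad\ell=5,\qquad v=11,\qquad Q=\Q(i,\,\zeta_{11}+\zeta_{11}^{-1}).
\]
The field $Q$ has class number one, because its ramified quadratic extension $\Q(\zeta_{44})$ does \cite{MM}. The field $K=FQ$ is unramified over $\Q$ at $3$ and $5$, so it contains no root of unity of order $3$ or $5$. Thus $\Delta$ is prime to $15$, and $\Gur(K)_{\Delta'}$ is not virtually pronilpotent.
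\end{remark}

\begin{remark}\label{rmk:Q}
Both of our constructions need a subfield of $Q$ over which $Q$ has ramification index divisible by $\ell$. The field $\Q$ has no such subfield, so our method does not answer Questions 1.6 and 6.4 of \cite{SZ}. It does show that a positive answer would have to use a property of $\Q$ that is shared neither by any field $\F_q(t)$ nor by all number fields without unramified extensions.
\end{remark}

\begin{thebibliography}{LWZB}

\bibitem[Bel]{Bel} K. Belabas, \emph{On quadratic fields with large $3$-rank}, Math. Comp. \textbf{73} (2004), 2061--2074.

\bibitem[Bru]{Bru} A. Brumer, \emph{Ramification and class towers of number fields}, Michigan Math. J. \textbf{12} (1965), 129--131.

\bibitem[Haj]{Haj} F. Hajir, \emph{On the growth of $p$-class groups in $p$-class field towers}, J. Algebra \textbf{188} (1997), 256--271.

\bibitem[Iwa]{Iwa} K. Iwasawa, \emph{On the $\mu$-invariants of $\Z_\ell$-extensions}, in: Number theory, algebraic geometry and commutative algebra, Kinokuniya, Tokyo, 1973, 1--11.

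\bibitem[LL]{LL} A. Landesman and I. Levy, \emph{Homological stability for Hurwitz spaces and applications}, arXiv:2503.03861.

\bibitem[Liu]{Liu} Y. Liu, \emph{Presentations of Galois groups of maximal extensions with restricted ramification}, Algebra Number Theory \textbf{19} (2025).

\bibitem[LWZB]{LWZB} Y. Liu, M. M. Wood and D. Zureick-Brown, \emph{A predicted distribution for Galois groups of maximal unramified extensions}, Invent. Math. \textbf{237} (2024), 49--116.

\bibitem[MM]{MM} J. M. Masley and H. L. Montgomery, \emph{Cyclotomic fields with unique factorization}, J. Reine Angew. Math. \textbf{286/287} (1976), 248--256.

\bibitem[Mes]{Mes} J.-F. Mestre, \emph{Corps quadratiques dont le $5$-rang du groupe des classes est $\ge3$}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{315} (1992), 371--374.

\bibitem[Odl]{Odl} A. M. Odlyzko, \emph{Bounds for discriminants and related estimates for class numbers, regulators and zeros of zeta functions: a survey of recent results}, S\'em. Th\'eor. Nombres Bordeaux (2) \textbf{2} (1990), 119--141.

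\bibitem[PS]{PS} C. Pagano and M. Shusterman, \emph{High rank and multiplicity in random and perfect profinite groups}, arXiv:2609.30200.

\bibitem[RZ]{RZ} P. Roquette and H. Zassenhaus, \emph{A class rank estimate for algebraic number fields}, J. London Math. Soc. \textbf{44} (1969), 31--38.

\bibitem[SW]{SW} W. Sawin and M. M. Wood, \emph{Distributions of unramified extensions of global fields}, arXiv:2602.21032.

\bibitem[Sch86]{Sch86} R. Schoof, \emph{Infinite class field towers of quadratic fields}, J. Reine Angew. Math. \textbf{372} (1986), 209--220.

\bibitem[Sch92]{Sch92} R. Schoof, \emph{Algebraic curves over $\F_2$ with many rational points}, J. Number Theory \textbf{41} (1992), 6--14.

\bibitem[ST]{ST} I. Setayesh and J. Tsimerman, \emph{High $\ell$-torsion rank for class groups over function fields}, arXiv:2006.07987.

\bibitem[SZ]{SZ} M. Shusterman and G. Zimmerman, \emph{Properties of the Sawin--Wood model for unramified Galois groups of global fields}, arXiv:2611.33073.

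\bibitem[Ulm]{Ulm} D. Ulmer, \emph{$L$-functions with large analytic rank and abelian varieties with large algebraic rank over function fields}, Invent. Math. \textbf{167} (2007), 379--408.

\bibitem[Wil]{Wil} K. Willyard, \emph{Presentations of Galois groups of unramified extensions of global fields and its predicted distribution}, arXiv:2605.14158.

\end{thebibliography}

\end{document}
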